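\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\pf}{\mathrm{perf}}
\newcommand{\ec}{\prec_\exists}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{mainTheorem}[subsection]{Main Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{embedding}[subsection]{Embedding Theorem}
\newtheorem{transfer}[subsection]{Transfer Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
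\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{sectionItem}[subsection]{}

\begin{document}

\title[Colliot-Th\'el\`ene's conjecture over global fields]{Colliot-Th\'el\`ene's conjecture over all global fields, up to bounded inseparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Denef's theorem on surjectivity on local points, and its converse due to Loughran, Skorobogatov and Smeets, from number fields to all global fields. Each implication holds up to a purely inseparable extension of uniformly bounded degree, and hence exactly in large characteristic. Over perfect closures we obtain an exact criterion in every characteristic. The proofs rest on a transfer theorem for perfect henselian fields, which takes up most of the paper.
\end{abstract}

\maketitle

\section{Introduction}

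\noindent
In this paper we carry Denef's solution of a conjecture of Colliot-Th\'el\`ene \cite{CT}, together with its converse, over to global fields of positive characteristic.

\begin{sectionItem}\textbf{The setting.}\label{setting}
Let $k$ be a global field of characteristic exponent $p$, so that $p=1$ for a number field. Let $f:X\to Y$ be a morphism of proper geometrically integral varieties over $k$, with $Y$ smooth and with geometrically integral generic fibre. A \emph{divisorial ring} is the local ring of a prime divisor on a normal variety birational to $Y$ over $k$.

Let $A$ be a valuation ring with a morphism $\Spec A\to Y$. We call $f$ \emph{pseudo-split over} $A$ if there are a smooth $A$-scheme $W$ of finite type and a $Y$-morphism $W\to X$ such that every element of the absolute Galois group of the residue field of $A$ fixes some geometric component of the special fibre of $W$. When a regular model exists, this is the usual condition on its special fibre, see \ref{obs-model}.
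\end{sectionItem}

The following is known over number fields.

\begin{theorem}[Denef \cite{Denef}; Loughran, Skorobogatov, Smeets \cite{LSS}]\label{th-known}
Let $k$ be a number field and let $X$ be smooth. Then $X(k_v)\to Y(k_v)$ is surjective for almost all places $v$ if and only if $f$ is pseudo-split over every divisorial ring.
\end{theorem}

Denef's Main Theorem 1.2 is the ``if'' part in the case where a single component is fixed by the whole Galois group. The general statement is Theorem 1.4 of \cite{LSS}.

For a domain $A$ and a power $q$ of $p$, write $A^{1/q}$ for the ring of $q$-th roots of elements of $A$, and $A^\pf$ for the union of these rings. If $L$ is a local field, then $L^{1/q}$ is its only purely inseparable extension of degree $q$. We prove:

\begin{mainTheorem}\label{th-main}
Let $k$ be any global field and let $f$ be as in \ref{setting}. There is a power $q$ of $p$ with the following two properties.
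\begin{enumerate}
\item If $f$ is pseudo-split over every divisorial ring, then for almost all $v$ and every finite extension $L$ of $k_v$ we have $Y(L)\subset f(X(L^{1/q}))$.
\item If, for almost all $v$, the map $X(L)\to Y(L)$ is surjective for every finite extension $L$ of $k_v$, then $f$ is pseudo-split over $A^{1/q}$ for every divisorial ring $A$.
\end{enumerate}
Suppose that $Y\subset\PP^n$ and $X\subset\PP^n\times\PP^n$ are defined by equations of degree at most $d$, and that $f$ is a projection. Then we can take $q\le N$, where $N=N(n,d)$ depends neither on $k$ nor on the coefficients. Moreover, the equivalence of Theorem \ref{th-known} holds whenever $k$ has characteristic $0$ or characteristic greater than $N$.
\end{mainTheorem}

If no bound on the inseparable degree is asked for, there is an exact criterion in every characteristic.

\begin{theorem}\label{th-perfect}
Let $k$ be any global field and let $f$ be as in \ref{setting}. Let $S$ be the set of places $v$ for which $X(k_v^\pf)\to Y(k_v^\pf)$ is surjective. Then $S$ contains almost all places if and only if $f$ is pseudo-split over $A^\pf$ for every divisorial ring $A$. In all cases there is a finite Galois extension $k'/k$ such that, apart from finitely many places, membership in $S$ depends only on the Frobenius class in $\Gal(k'/k)$.
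\end{theorem}

The inseparable extension can also be removed when the fibres have index prime to $p$. For zero-cycles over number fields, see \cite{Gvirtz}.

\begin{corollary}\label{cor-cycles}
Let $p>1$. Assume that $f$ is pseudo-split over every divisorial ring, and that its generic fibre has a zero-cycle of degree prime to $p$. Then for almost all $v$, every fibre over a point of $Y(k_v)$ has a zero-cycle of degree $1$. If moreover the fibres over a dense open subset of $Y$ are torsors under abelian varieties, then $X(k_v)\to Y(k_v)$ is surjective for almost all $v$.
\end{corollary}

Theorem \ref{th-known} does not extend verbatim to function fields. In every positive characteristic, Example \ref{example} shows that one cannot take $q=1$ in part (2) of the Main Theorem. Whether one can always take $q=1$ in part (1) we have not been able to decide. That would give Colliot-Th\'el\`ene's conjecture, without any loss, over function fields of small characteristic. Also, our proof gives no explicit value for $N(n,d)$.

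The proofs of Theorem \ref{th-known} in \cite{Denef,LSS} use weak toroidalization, which is not available for wildly ramified morphisms. Denef also gave a proof of the original conjecture by ultraproducts and the Ax--Kochen--Er\v sov principle \cite[6.3]{Denef}. Pop \cite{Pop} developed this method into a proof of Theorem \ref{th-known} and of its analogues for singular varieties and for finitely generated fields of characteristic zero. His paper is the closest earlier work in positive characteristic. There his result is conditional on a form of the Ax--Kochen--Er\v sov principle for local fields which is not known. Our results are unconditional. They do not use resolution of singularities, for which proofs in positive characteristic have recently been announced (see \cite{Report}).

We follow Denef and Pop in passing to ultraproducts, and replace the missing principle by the Transfer Theorem \ref{th-transfer}. Its proof uses Kuhlmann's theory of tame fields \cite{Kuhlmann}, and the idea of Jahnke and Kartas \cite{JK} that a perfect valued field of rank one acquires a tame coarsening in an ultrapower. Their transfer principles take the ring $\cO/\varpi$ as input, whereas ours takes the residue field. To achieve this we prescribe the map on Galois groups first and construct the embedding of fields afterwards, as Jarden and Kiehne \cite{JaKi} did for pseudo algebraically closed fields. The bound on $q$ comes from applying the Transfer Theorem to each archimedean class of a nonstandard value group in turn.

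Section \ref{sec-split} translates pseudo-splitness into statements about points. Section \ref{sec-perfect} contains preliminaries on perfect henselian fields. The Embedding Theorem and the Transfer Theorem are proved in sections \ref{sec-embedding} and \ref{sec-transfer}, and the results above are deduced in section \ref{sec-proof}.

\begin{sectionItem}\textbf{Terminology and notation.}\label{notation}
The valuation of a valued field $K$ is written $w$. Its valuation ring, maximal ideal, residue field and value group are $\cO_K,\frm_K,\kappa_K,\Gamma_K$. We write $\bar K$, $K^h$ and $G_K$ for an algebraic closure, the henselization and the absolute Galois group. If $K$ is henselian, $I_K\supset P_K$ are the inertia and wild inertia groups. For a convex subgroup $\Delta\subset\Gamma_K$, the \emph{coarsening by} $\Delta$ is the valuation with values in $\Gamma_K/\Delta$. Its residue field $K_\Delta$ has an induced valuation with value group $\Delta$ and residue field $\kappa_K$. Both valuations are henselian if $w$ is.

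We write $E\ec M$ if $E$ is existentially closed in $M$ as a field. For fields containing $k$, we write $E\equiv M$ for elementary equivalence over $k$. We write $E\le M$ if every $\forall\exists$ sentence of the language of rings, with parameters in $k$, that holds in $M$ also holds in $E$. Recall that $E\le M$ if and only if $E\ec M'$ for some $M'\equiv M$. Surjectivity of $f$ on rational points is expressed by such a sentence.
\end{sectionItem}

\section{Pseudo-splitness and Local Points}\label{sec-split}

\noindent
In this section $k$ and $f$ are as in \ref{setting}.

\begin{sectionItem}\textbf{Observation.}\label{obs-model}
Suppose that the generic fibre of $f$ has a regular proper flat model $\fX$ over a divisorial ring $A$. Then $f$ is pseudo-split over $A$ if and only if every Galois element fixes a geometric component of the smooth locus of the special fibre of $\fX$.

Indeed, the rational map from $\fX$ to $X$ is defined in codimension one, so for the ``if'' part we take for $W$ a suitable open subset of $\fX$. Conversely, given $W$, the rational map from $W$ to $\fX$ is defined at the generic points of the special fibre. It sends them into the smooth locus, because $\fX\times_AW$ is regular \cite[3.1, Proposition 2]{BLR}. This gives a Galois equivariant map on components.

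In particular the hypotheses of \cite{CT}, \cite{Denef} and \cite{LSS} imply that of Theorem \ref{th-main}(1).
\end{sectionItem}

\begin{sectionItem}\textbf{Known results.}\label{known1}
A field is \emph{PAC} if every geometrically integral variety over it has a rational point. It is \emph{pseudo-finite} if it is perfect and PAC with absolute Galois group $\hat\Z$. For (a) and (b) see \cite{Ax} and \cite[Chapters 11, 13 and 20]{FJ}.

(a) Algebraic extensions and ultraproducts of PAC fields are PAC. Every field has a regular PAC extension, obtained by successively adjoining function fields of geometrically integral varieties. An infinite ultraproduct of finite fields is pseudo-finite.

(b) Two pseudo-finite extensions of any field are elementarily equivalent over it if its relative algebraic closures in them are isomorphic. Hence, by Chebotarev's theorem, every pseudo-finite extension of the global field $k$ is elementarily equivalent over $k$ to a nonprincipal ultraproduct of the residue fields $\F_v$.

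(c) Let $K$ be a henselian valued field whose completion is separable over $K$. A proper morphism of $K$-schemes of finite type has closed image on $K$-points \cite[Theorem 1.3]{MB}. This applies when $K$ is complete or perfect.
\end{sectionItem}

The next lemma uses the familiar fact that a generic arc defines a divisorial valuation, cf.\ \cite{ELM}.

\begin{lemma}\label{lem-points}
Let $F\supset k$ be an uncountable pseudo-finite field and let $K=F((s))$. If $f$ is pseudo-split over every divisorial ring, then it is surjective on $K^{1/q}$-points for every power $q$ of $p$. If $f$ is pseudo-split over $A^\pf$ for every divisorial ring $A$, then it is surjective on $K^\pf$-points.
\end{lemma}

\begin{proof}
Since $K^{1/q}=F((s^{1/q}))$, it suffices to lift each $y\in Y(K)=Y(F[[s]])$ to $K$ in the first case, and to $K^\pf$ in the second. Let $k_0$ be the prime field. Spread $f$ out to a proper morphism $\cX\to\cY$ of $k_0$-varieties, over a $k_0$-variety with function field $k$, so that $\cY$ is smooth over $k_0$. Choose \'etale coordinates $z_1,\dots,z_m$ on $\cY$ near the centre of $y$, and write $z_i(y)=\sum_j a_{ij}s^j$.

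Fix $r\ge1$. Choose $c_1,\dots,c_m\in F$ algebraically independent over the field $k_1$ generated by the $a_{ij}$ with $j<r$. By Hensel's lemma there is a point $y_r\in\cY(F[[s]])$, congruent to $y$ modulo $s^r$, with
$$z_i(y_r)=\sum_{j<r}a_{ij}s^j+c_is^r .$$
These elements are algebraically independent, so $y_r$ embeds $k(Y)$ in $K$. The valuation ring $A=k(Y)\cap F[[s]]$ contains $k$, because $y_r$ has the same centre as $y$. The $s$-adic valuation of $k_1(c_1,\dots,c_m,s)$ satisfies Abhyankar's equality over $k_0$, and this property passes to subfields and to finite extensions. Therefore $A$ is either divisorial or equal to $k(Y)$.

Choose $W$ as in \ref{setting} over $A$, respectively over $A^\pf$. If $A=k(Y)$, take the smooth locus of the generic fibre of $f$. A topological generator of $G_F$ fixes a geometric component of the special fibre of $W$. As $F$ is PAC, this fibre has an $F$-point. By Hensel's lemma $y_r$ lifts to $\cX(K)$, respectively to $\cX(K^\pf)$. Let $r\to\infty$ and apply \ref{known1}(c) to $\cX\to\cY$.
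\end{proof}

\begin{lemma}\label{lem-test}
Let $A$ be a divisorial ring. Let $A'$ be $A^\pf$, or $A^{1/q}$ for some power $q$ of $p$, and assume that $f$ is not pseudo-split over $A'$. Then there is a henselian discretely valued field $K$, with $\cO_K$ dominating $A$, such that $\kappa_K$ is PAC with absolute Galois group $\hat\Z$, and such that the canonical point of $Y(K)$ does not lift to $X(K^\pf)$, respectively to $X(K^{1/q})$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $A$. There is a $\sigma\in G_\kappa$ such that no smooth $A'$-scheme of finite type mapping to $X$ over $Y$ has a geometric component of its special fibre fixed by $\sigma$. Otherwise, since stabilizers of components are open and $G_\kappa$ is compact, a finite disjoint union of such schemes would make $f$ pseudo-split over $A'$.

For $m=2,3,\dots$ in turn, adjoin to $\kappa$ the invariants of the cyclic permutation of $m$ new variables. Then pass to a regular PAC extension $\kappa'$ as in \ref{known1}(a). The group $G_{\kappa'}$ maps onto $G_\kappa\times\prod_m\Z/m$. Lift $(\sigma,1,1,\dots)$ to $\tau\in G_{\kappa'}$, and let $F$ be the fixed field of $\tau$ in the separable closure. Then $F$ is PAC, and $G_F\cong\hat\Z$ is generated by $\tau$.

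The extension $F/\kappa$ is a transfinite tower of simple transcendental and finite separable extensions. Each step lifts to an essentially smooth local extension of discrete valuation rings. After henselizing we obtain a discrete valuation ring $\cO_K$, with residue field $F$, which is a filtered colimit of smooth $A$-algebras. Hence $\cO_K^\pf$, respectively $\cO_K^{1/q}$, is a filtered colimit of smooth $A'$-algebras.

A lift of the canonical point would be integral, by properness, so it would factor through a smooth $A'$-scheme of finite type. Its reduction would lie on a geometric component fixed by $\sigma$, which is impossible.
\end{proof}

\section{Perfect Henselian Fields}\label{sec-perfect}

\noindent
In this section and the next, all fields have characteristic $p>0$. A nontrivially valued henselian field is called \emph{strictly tame} if all its finite extensions are unramified. Such a field is tame in the sense of \cite{Kuhlmann}, its value group is divisible, and its residue field is perfect. A field is \emph{large} if it is existentially closed in the function field of each smooth integral variety over it that has a rational point.

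\begin{sectionItem}\textbf{Known results.}\label{known2}
In (a) and (b), $C$ is an algebraically closed valued field and $F/C$ is a finitely generated extension of valued fields.

(a) Suppose that $F/C$ has \emph{no transcendence defect}, that is,
$$\operatorname{trdeg}F/C=\operatorname{trdeg}\kappa_F/\kappa_C+\dim_\Q(\Gamma_F/\Gamma_C)\otimes\Q .$$
Then $F/C$ has a transcendence basis $(x_i,y_j)$ such that the $w(x_i)$ form a basis of $\Gamma_F/\Gamma_C$, the residues $\bar y_j$ form a separating transcendence basis of $\kappa_F/\kappa_C$, and $F^h/C(x,y)^h$ is finite and unramified. This is due to Knaf and Kuhlmann, see \cite[Theorem 1.9]{Kuhlmann}.

(b) If $F/C$ is immediate of transcendence degree $1$, then $F^h=C(z)^h$ for some $z\in F$ \cite[Theorem 1.10]{Kuhlmann}, \cite{Kuhlmann2}.

(c) Let $M$ be strictly tame and let $F$ be a valued extension of $M$ with $\kappa_M\ec\kappa_F$. Then $M$ is existentially closed in $F$ as a valued field. This is \cite[Theorem 1.4]{Kuhlmann}; the condition on value groups there holds because $\Gamma_M$ is nonzero and divisible.

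(d) Let $P$ be a closed normal pro-$p$ subgroup of a profinite group $\cG$. For every field $M$, each continuous homomorphism $G_M\to\cG/P$ lifts to $\cG$ \cite[I.3.4 and II.2.2]{Serre}.

(e) A field with a nontrivial henselian valuation is large \cite{PopLarge}.
\end{sectionItem}

\begin{definition}\label{def-tame}
Let $M$ be a perfect henselian field with a nontrivial valuation.

We call $M$ \emph{almost tame} if, for every positive $\gamma\in\Gamma_M$, every finite extension $L/M$ has a basis in $\cO_L$ whose discriminant has value less than $\gamma$.

We call $M$ \emph{rich} if every finite Galois extension $L/M$ contains an element $a$ such that no nontrivial $\F_p$-linear combination of the $\sigma(a)$, $\sigma\in\Gal(L/M)$, lies in $\{x^p-x\mid x\in L\}+\cO_L$. Equivalently, the Artin--Schreier characters of the $\sigma(a)$ are linearly independent on $I_L$, or, what is the same, on $P_L$.

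We say that $M$ has \emph{type $0$} if $\Gamma_M$ is divisible. It has \emph{type $1$} if there is a $\varpi\in M$ such that, for all $m$ prime to $p$, the group $\Gamma_M/m\Gamma_M$ is cyclic of order $m$ and generated by $w(\varpi)$.
\end{definition}

\begin{sectionItem}\textbf{Observations.}\label{obs}

(a) The properties in Definition \ref{def-tame} are first order, with $\varpi$ named by a constant. So they pass to ultraproducts, elementary extensions and elementary substructures containing $\varpi$.

(b) A perfect henselian field of rank one is almost tame. Indeed, replacing the elements of an integral basis by their $p$-th roots divides the value of the discriminant by $p$.

(c) Let $M$ be almost tame and let $\Delta$ be a nonzero proper convex subgroup of $\Gamma_M$. Then the coarsening by $\Delta$ is strictly tame, because each finite extension has an integral basis whose discriminant is a unit for it. Its residue field $M_\Delta$ is large, by \ref{known2}(e).

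(d) If $M$ is perfect and henselian, then every subfield of $\cO_M$ lies in a \emph{coefficient field}, that is, a subfield of $\cO_M$ mapping onto $\kappa_M$. Indeed a maximal subfield of $\cO_M$ is perfect, and Hensel's lemma shows that it is a coefficient field.

(e) In type $0$ we have $G_M/P_M=G_{\kappa_M}$. In type $1$, a compatible system of roots of $\varpi$ identifies $G_M/P_M$ with $(\varprojlim_{p\nmid m}\mu_m)\rtimes G_{\kappa_M}$. In both cases, if $M'$ is an elementary extension of $M$, then $I_{M'}\to I_M$ is surjective with pro-$p$ kernel. Indeed a finite Galois extension of $M$ keeps its inertia group over $M'$, and the tame inertia groups agree.
\end{sectionItem}

\begin{lemma}\label{lem-rich}
Let $K$ be a henselian field of rank one. If some $\varpi\in K$ is not a $p$-th power in the completion of $K$, then $K^\pf$ is rich.
\end{lemma}

\begin{proof}
Passing to perfect closures changes neither Galois groups nor inertia groups. So it suffices to find an element $a$ as in Definition \ref{def-tame} in each finite Galois extension $L$ of $K$. We use absolute values. The completion of $L$ is separable over that of $K$, so $\varpi$ is not a $p$-th power in it. Hence $\delta=\inf_{x\in L}|\varpi-x^p|$ is positive.

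Let $\theta$ generate a normal basis of $L/K$, and put $a=\varpi(c\theta)^p$ with $c\in K$. A nontrivial $\F_p$-linear combination of the conjugates of $a$ equals $\varpi b^p$, where $b/c$ belongs to a fixed finite subset of $L^\times$. Take $|c|$ large, and suppose that $\varpi b^p\in x^p-x+\cO_L$. Then $|x|^p=|\varpi b^p|>1$, and
$$|\varpi-(x/b)^p|=|x|\,|b|^{-p}=|\varpi|^{1/p}|b|^{1-p}<\delta .$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-lift}
Let $M$ be rich. Let $\cG$ be a profinite group with a countable base, and let $P$ be a closed normal pro-$p$ subgroup. Every continuous surjection $\rho_0:G_M\to\cG/P$ that is trivial on $P_M$ has a lift $\rho:G_M\to\cG$ with $\rho(P_M)=P$.
\end{lemma}

\begin{proof}
Choose closed normal subgroups $P=P_0\supset P_1\supset\cdots$ of $\cG$, with trivial intersection, such that each $P_i/P_{i+1}$ is a finite simple $\F_p[\cG]$-module. We construct compatible maps $\rho_i:G_M\to\cG/P_i$ with $\rho_i(P_M)=P/P_i$. Their limit is the required $\rho$.

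Given $\rho_i$, lift it to $\rho':G_M\to\cG/P_{i+1}$ by \ref{known2}(d). As $\rho_i$ is surjective, $V=P_i/P_{i+1}$ is a simple $G_M$-module. The group $\rho'(P_M)$ is finite. So there is a finite Galois extension $L/M$, with group $H$, such that $G_L$ acts trivially on $V$ and $\rho'(P_L)=1$.

Take $a\in L$ as in the definition of richness. By Shapiro's lemma, its Artin--Schreier character gives a cocycle $G_M\to\F_p[H]$. On $G_L$ the coordinates of this cocycle are the characters of the conjugates of $a$, so it maps $P_L$ onto $\F_p[H]$. Compose it with a surjection of modules $\F_p[H]\to V$ to get a cocycle $c$. Then $\rho_{i+1}(\sigma)=c(\sigma)\rho'(\sigma)$ defines a lift of $\rho_i$ with $\rho_{i+1}(P_L)=V$.
\end{proof}

\section{The Embedding Theorem}\label{sec-embedding}

\begin{embedding}\label{th-embedding}
Let $E\subset\Omega$ be perfect henselian fields, where the valuation of $E$ may be trivial. Let $M$ be a strictly tame valued extension of $E$ with large residue field. Fix embeddings of $\bar E$ in $\bar\Omega$ and in $\bar M$. Let $\rho:G_M\to G_\Omega$ be a continuous homomorphism compatible with the restrictions to $G_E$. Assume that there is a $\rho$-equivariant embedding $\iota:\kappa_{\bar\Omega}\to\kappa_{\bar M}$ over $\kappa_{\bar E}$.

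Then there are an elementary extension $M'$ of $M$ and a $G_{M'}$-equivariant embedding of valued fields $\bar\Omega\to\overline{M'}$ over $\bar E$. In particular $\Omega$ embeds in $M'$ over $E$.
\end{embedding}

Here $G_{M'}$ acts on $\bar\Omega$ through $G_M$ and $\rho$. The field $M'$ will be the union of a chain of ultrapowers, so it is an elementary extension for any further structure that $M$ carries. We first prove a lemma.

\begin{lemma}\label{lem-amalgam}
Let $C\subset C'$ and $C\subset D$ be algebraically closed valued fields. Let a group $G$ act compatibly on all three, without changing the value of any element. Assume one of the following.
\begin{enumerate}
\item[(i)] No finitely generated subextension of $C'/C$ has transcendence defect.
\item[(ii)] The extension $C'/C$ is immediate of transcendence degree $1$.
\end{enumerate}
Then $\cF=\Frac(C'\otimes_CD)$ has a $G$-stable valuation ring which induces those of $C'$ and $D$, and whose residue field is $\Frac(\kappa_{C'}\otimes_{\kappa_C}\kappa_D)$.
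\end{lemma}

\begin{proof}
For a subextension $F$ of $C'/C$, write $FD=\Frac(F\otimes_CD)$.

\emph{Case} (i). Fix an ordering of the amalgamated sum $\Gamma$ of $\Gamma_{C'}$ and $\Gamma_D$ over $\Gamma_C$ that extends the two given orderings. Call a valuation of $FD$ with values in $\Gamma$ \emph{free} if it extends those of $F$ and $D$, and makes $\kappa_F$ and $\kappa_D$ algebraically independent over $\kappa_C$. We show that for finitely generated $F$ there is exactly one free valuation, and that its residue field is $\Frac(\kappa_F\otimes_{\kappa_C}\kappa_D)$. The same then holds for $F=C'$, and uniqueness gives stability under $G$.

Take $x,y$ as in \ref{known2}(a). A free valuation must restrict on $D(x,y)$ to the valuation for which the value of a polynomial is the least value of its terms. The algebra
$$\Lambda=F^h\otimes_{C(x,y)^h}D(x,y)^h$$
is unramified over $D(x,y)^h$, with residue algebra $\kappa_F\otimes_{\kappa_C(\bar y)}\kappa_D(\bar y)$. This is a field, since $\kappa_C$ is algebraically closed. So $\Lambda$ is a field, and its valuation induces a free valuation on $FD$ with the stated residue field. Conversely, the henselization of $FD$ for any free valuation receives a map from $\Lambda$. This proves uniqueness.

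\emph{Case} (ii). The valuation of $C$ is nontrivial. By Robinson's model completeness theorem there is a $C$-embedding $j$ of the valued field $C'$ in an ultrapower $C^\cU$. The fields $C^\cU$ and $D$ are linearly disjoint over $C$ in $D^\cU$. So $j$ embeds $\cF$ in $D^\cU$ and defines a valuation ring $\cO_j$ of $\cF$. We claim that $\cO_j$ does not depend on $j$ and has residue field $\kappa_D$. This suffices, because $\sigma\in G$ carries $\cO_j$ to $\cO_{\sigma j\sigma^{-1}}$.

By \ref{known2}(b) and the universal property of henselization, it is enough to prove the claim for $D(z)$, where $z\in C'\setminus C$. The set $\Sigma=\{w(z-c)\mid c\in C\}\subset\Gamma_C$ has no maximum.

Suppose first that for each $b\in D$ there is a $c\in C$ with $w(b-c)<w(z-c)$. Then $(jz-b)/(c-b)$ is a unit with residue $1$. Since every polynomial over $D$ is a product of linear factors, the claim follows.

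Otherwise some $b\in D$ satisfies $w(b-c)\ge w(z-c)$ for all $c\in C$. Equality then holds for all $c$: choose $c'$ with $w(z-c')>w(z-c)$, and write $b-c=(b-c')+(c'-c)$. So if $jz$ is represented by the family $(c_i)$, then $\gamma=w(jz-b)$ is represented by the family of elements $w(c_i-b)\in\Sigma$. Therefore $\gamma$ is smaller than every upper bound of $\Sigma$ in $\Gamma_D$. On the other hand $\gamma\ge w(z-c)$ for all $c\in C$. Hence $\gamma\notin\Gamma_D$, and the cut of $\gamma$ in the divisible group $\Gamma_D$ does not depend on $j$. The nonzero terms of $\sum b_i(jz-b)^i$ thus have distinct values, whose order does not depend on $j$. The claim follows again.
\end{proof}

\begin{sectionItem}\textbf{Proof of the Embedding Theorem \ref{th-embedding}.}
Choose $T\subset\Omega$ consisting of lifts of a transcendence basis of $\kappa_\Omega/\kappa_E$ and of a basis of $(\Gamma_\Omega/\Gamma_E)\otimes\Q$. The extension $\overline{E(T)}/\bar E$ satisfies (i) of Lemma \ref{lem-amalgam}, and $\bar\Omega/\overline{E(T)}$ is immediate. Adjoin the elements of a transcendence basis of $\Omega/E(T)$ one at a time, taking algebraic closures. This gives a continuous chain of $G_\Omega$-stable algebraically closed fields from $\bar E$ to $\bar\Omega$. Its first step satisfies (i), and all later steps satisfy (ii).

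We extend the embedding along this chain. At each step we replace $M$ by an ultrapower, and at limit stages we take unions. So let $C\subset C'$ be one step, with $C$ embedded in $\bar M$ equivariantly for $G=G_M$. Apply Lemma \ref{lem-amalgam} with $D=\bar M$. The group $G$ acts on $\cF$ with open stabilizers. By Galois descent, $F=\cF^G$ satisfies $\cF=F\otimes_M\bar M$.

We claim that $\kappa_M\ec\kappa_F$. We have $\kappa_F\subset\kappa_\cF^G$, and $G=G_{\kappa_M}$ because $M$ is strictly tame. In case (ii) we get $\kappa_\cF^G=\kappa_M$. In case (i), write $\kappa_{C'}=\kappa_{\bar\Omega}$ as a directed union of smooth $G$-stable $\kappa_C$-subalgebras $R$. This is possible because $G$ has finite orbits: take the subalgebra generated by a finite stable set, and invert the product of the conjugates of a suitable element. By descent, each $(R\otimes_{\kappa_C}\kappa_{\bar M})^G$ is a smooth integral $\kappa_M$-algebra, and $\iota$ gives it a $\kappa_M$-point. The field $\kappa_\cF^G$ is the union of the fraction fields of these algebras. As $\kappa_M$ is large, the claim follows.

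By \ref{known2}(c), the valued field $F$ embeds over $M$ in an ultrapower $M'$. This gives a $G_{M'}$-equivariant embedding
$$\cF=F\otimes_M\bar M\longrightarrow M'\otimes_M\bar M\subset\overline{M'} .$$
The extensions to $\cF$ of the valuation of $F$ are conjugate under $G$, and one of them is $G$-stable. So there is only one, and the embedding respects valuations. Its restriction to $C'$ is the required extension. \qed
\end{sectionItem}

\section{The Transfer Theorem}\label{sec-transfer}

\begin{transfer}\label{th-transfer}
Let $E$ and $M$ be almost tame fields of characteristic $p>0$, both of type $0$ or both of type $1$, whose valuation rings contain a field $k$. Assume that $M$ is rich. If $\kappa_E\le\kappa_M$, then $E\le M$.
\end{transfer}

The proof uses the Embedding Theorem twice, first in the following proposition.

\begin{proposition}\label{prop-ec}
Let $E$ be almost tame and let $\Omega$ be a perfect henselian extension of $E$. Assume that $\kappa_E\ec\kappa_\Omega$, and that $I_\Omega\to I_E$ is surjective with pro-$p$ kernel. Then $E\ec\Omega$.
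\end{proposition}

\begin{proof}
Let $M$ be a $|\Omega|^+$-saturated elementary extension of the valued field $E$. Let $\Delta\subset\Gamma_M$ consist of the elements whose absolute value is less than every positive element of $\Gamma_E$. As $\Gamma_E$ is $p$-divisible, $\Delta$ is a nonzero convex subgroup. The coarsening $u$ by $\Delta$ induces the given valuation on $E$. By \ref{obs}(c), the field $(M,u)$ is strictly tame, with large residue field $M_\Delta$.

By saturation, $\kappa_\Omega$ embeds in $\kappa_M$ over $\kappa_E$. By \ref{obs}(d), $\kappa_M$ embeds in $M_\Delta$ over $\kappa_E$. Since $\kappa_\Omega/\kappa_E$ is regular, the composite extends to an embedding $\iota:\kappa_{\bar\Omega}\to\overline{M_\Delta}$ over $\kappa_{\bar E}$. Restriction to $\bar E$ and restriction along $\iota$ give a homomorphism
$$G_M\longrightarrow G_E\times_{G_{\kappa_E}}G_{\kappa_\Omega}.$$
By the hypothesis on inertia, $G_\Omega$ maps onto this fibre product with pro-$p$ kernel. So \ref{known2}(d) provides a lift $\rho:G_M\to G_\Omega$. The Embedding Theorem, applied to $(M,u)$, now embeds $\Omega$ over $E$ in an elementary extension of $E$.
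\end{proof}

\begin{sectionItem}\textbf{Proof of the Transfer Theorem \ref{th-transfer}.}
A sentence has finitely many parameters, so we may assume that $k$ is countable. Passing to an elementary substructure, we may assume that $E$ is countable. Replacing $M$ by an $\aleph_1$-saturated elementary extension, we may assume that $B=\kappa_E$ is an existentially closed subfield of $\kappa_M$, and that $\Gamma_M$ has a nonzero proper convex subgroup. Let $u$ be the corresponding coarsening. By \ref{obs}(d) we regard $B$ as a subfield of both $\cO_E$ and $\cO_M$, compatibly with $k$.

The restriction $G_{\kappa_M}\to G_B$ is surjective. By \ref{obs}(e) it extends to a surjection $G_M/P_M\to G_E/P_E$ that is bijective on tame inertia. By Lemma \ref{lem-lift}, this lifts to $\rho:G_M\to G_E$ with $\rho(P_M)=P_E$. Thus $\rho$ maps $I_M$ onto $I_E$ with pro-$p$ kernel.

Apply the Embedding Theorem to the extension $B\subset E$, with $B$ trivially valued, and to $(M,u)$. For $\iota$ take the inclusion of $\bar B$. We obtain an extension $M'$ of $M$, elementary for both $w$ and $u$, and a $B$-embedding $E\to M'$ that respects $u$. It also respects $w$. Indeed $\cO_E=B+\frm_E$, the field $B$ lies in the valuation ring of $w$, and the maximal ideal of $u$ lies in that of $w$.

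By equivariance, the restriction $G_{M'}\to G_E$ is the composite of $G_{M'}\to G_M$ with $\rho$. By \ref{obs}(e) it maps $I_{M'}$ onto $I_E$ with pro-$p$ kernel. Also $B\ec\kappa_{M'}$. Proposition \ref{prop-ec} gives $E\ec M'$, and hence $E\le M$. \qed
\end{sectionItem}

The perfect closure of an ultraproduct of local fields is much smaller than the ultraproduct of their perfect closures. It is the former that controls the exponent $q$, and the Transfer Theorem does not apply to it directly. The next theorem deals with it.

A \emph{$\Z$-field over $k$} is a henselian valued field $K$, with $k\subset\cO_K$, such that $\Gamma_K$ has a least positive element $w(\varpi)$ and is divisible modulo the subgroup $\Z$ which this element generates. These fields form an elementary class.

\begin{theorem}\label{th-Z}
Let $k$ be any field, of characteristic exponent $p$. Let $f:X\to Y$ be a morphism of proper $k$-schemes, with $Y$ smooth. Let $K$ and $K'$ be $\Z$-fields over $k$ with $\kappa_K^\pf\equiv\kappa_{K'}^\pf$. If $f$ is surjective on $K^{1/q}$-points for every power $q$ of $p$, then $f$ is surjective on $K'^{\,\pf}$-points.
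\end{theorem}

\begin{proof}
In characteristic zero we have $K\equiv K'$ by the Ax--Kochen--Er\v sov principle \cite{AK,Ersov}. Indeed, after passing to elementary extensions the two fields have a common coefficient field $F\supset k$, and then both are elementary extensions of $F(\varpi)^h$.

So let $p>1$. Let $\cT$ be the class of $\Z$-fields $L$ over $k$ such that $f$ is surjective on $L^{1/q}$-points for all $q$. It is closed under elementary extensions, because the $q$-th power map translates each of these conditions into a first order condition on $L$. If $L\in\cT$ and $\Delta\ne0$ is a convex subgroup of $\Gamma_L$, then $L_\Delta\in\cT$. To see this, lift a point of $Y(L_\Delta^{1/q})$ to $L^{1/q}$ by Hensel's lemma, lift it to $X$, and reduce using the properness of $X$.

\emph{Step 1. For each $L\in\cT$ there are $L_1\in\cT$ and a henselian valuation of rank one on $M=L_1^\pf$, trivial on $k$, such that $M$ is rich of type $0$ and $L^\pf\le\kappa_M$.}

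Choose an elementary extension $L'$ of $L$ with a value $\gamma$ that exceeds all of $\Gamma_L$. Let $\Delta_1$ be the smallest convex subgroup containing $\gamma$, and $\Delta_0$ the largest one not containing it. Put $L_i=L'_{\Delta_i}$. Then $L_1\in\cT$. The field $L_1$ has a henselian valuation of rank one, with divisible value group $\Delta_1/\Delta_0$ and residue field $L_0\supset L$.

The element $\varpi$ is not a $p$-th power in $L_0$, where it has least positive value. So it is not a $p$-th power in the completion of $L_1$, and $M$ is rich by Lemma \ref{lem-rich}. By \ref{obs}(d), the field $\kappa_M=L_0^\pf$ embeds in $L'^{\,\pf}$ over $L^\pf$. Finally $L^\pf\ec L'^{\,\pf}$, because $L'^{\,1/q}$ is an elementary extension of $L^{1/q}$ for each $q$. Hence $L^\pf\ec\kappa_M$.

\emph{Step 2. Put $B=(K'_\Z)^\pf$. Let $E$ be a perfect henselian field, with $k\subset\cO_E$, with residue field $B$ and with divisible value group of finite rank $r$. Then $E\le L^\pf$ for some $L\in\cT$.}

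If $r=0$, then $E=B$, and we take $L=K_\Z$. The fields $K_\Z$ and $K'_\Z$ are discretely valued. By \ref{obs}(b) and Lemma \ref{lem-rich}, their perfect closures are almost tame and rich of type $1$. So the Transfer Theorem gives $B\le L^\pf$.

If $r>0$, let $\Delta$ be the largest proper convex subgroup of $\Gamma_E$. By induction, $E_\Delta\le L^\pf$ for some $L\in\cT$. Take $L_1$ and $M$ from Step 1, so that $E_\Delta\le\kappa_M$. With the coarsening by $\Delta$, the field $E$ has rank one, type $0$ and residue field $E_\Delta$. The Transfer Theorem gives $E\le M=L_1^\pf$.

\emph{Step 3.} Give $K'^{\,\pf}$ the valuation that extends the coarsening of $K'$ by $\Z$. Its value group is divisible and its residue field is $B$. Identify $B$ with a coefficient field containing $k$. Let $y\in Y(K'^{\,\pf})$, and let $E$ be the relative algebraic closure in $K'^{\,\pf}$ of the field generated over $B$ by the coordinates of $y$.

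Then $E$ is perfect and henselian, of finite rank, with residue field $B$. Its value group is divisible. Indeed, let $a\in E^\times$ and let $m$ be prime to $p$. By Hensel's lemma there is a $b\in B^\times$ such that $ab$ is an $m$-th power in $K'^{\,\pf}$, and hence in $E$.

By Step 2 we have $E\le L^\pf$ with $L\in\cT$. Since $f$ is surjective on $L^\pf$-points, it is surjective on $E$-points, and $y$ lifts.
\end{proof}

\section{Proof of the Main Theorem \ref{th-main}}\label{sec-proof}

\begin{sectionItem}\textbf{Proof of the Main Theorem.}
If (1) or (2) holds for some $q$, it holds for all larger powers of $p$. Suppose that the existence of $q$, or the existence of the bound $N(n,d)$, is false. Then there are morphisms $f_i:X_i\to Y_i$ over global fields $k_i$, indexed by an infinite set of integers $i$, with the following properties. Either they are all equal, or they are all projective with the same $n$ and $d$. For each $i$, one of (1) and (2) fails for $f_i$ and $q_i$, where $q_i$ is the largest power of the characteristic exponent $p_i$ that is at most $i$.

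For each $i$ we construct $\Z$-fields $K_i$ and $K_i'$ over $k_i$ such that:
\begin{enumerate}
\item[(a)] $f_i$ is surjective on $K_i^{1/q}$-points for every power $q$ of $p_i$;
\item[(b)] some $y_i\in Y_i(K_i')$ does not lift to $X_i(K_i'^{\,1/q_i})$;
\item[(c)] the two residue fields are PAC with absolute Galois group $\hat\Z$, and their perfect closures are elementarily equivalent over $k_i$.
\end{enumerate}

Suppose that (1) fails. For each of infinitely many places choose a finite extension $L$ of the completion with $Y_i(L)\not\subset f_i(X_i(L^{1/q_i}))$. Let $K_i'$ be a nonprincipal ultraproduct of these fields. Its residue field $F$ is uncountable and pseudo-finite. Put $K_i=F((s))$. Then (a) holds by Lemma \ref{lem-points}.

Suppose that (2) fails. Take $K_i'$ from Lemma \ref{lem-test}. By \ref{known1}(b) there is a nonprincipal ultraproduct $K_i$ of the completions $k_{i,v}$ that satisfies (c). Then (a) holds because $k_{i,v}^{1/q}$ is a finite extension of $k_{i,v}$.

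Now take a nonprincipal ultraproduct over $i$. We obtain a field $k$, two $\Z$-fields $K$ and $K'$ over $k$, a morphism $f:X\to Y$ of proper $k$-schemes, and a point $y\in Y(K')$. If the $f_i$ are equal, $f$ is their base change. Otherwise it is defined by the ultraproducts of the equations, and $Y$ is smooth because smoothness is a constructible condition on the coefficients. If $k$ has positive characteristic, then the $k_i$ have that characteristic for a set of $i$ in the ultrafilter. So in every case (a) shows that $f$ is surjective on $K^{1/q}$-points for all powers $q$ of the characteristic exponent of $k$.

The field $\kappa_K^\pf$ is pseudo-finite. It is relatively algebraically closed in the pseudo-finite field obtained as the ultraproduct of the $\kappa_{K_i}^\pf$, because a separable polynomial over $\kappa_{K_i}$ acquires no new roots in the perfect closure. The same holds for $K'$. By \ref{known1}(b) and (c) above, $\kappa_K^\pf\equiv\kappa_{K'}^\pf$.

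Theorem \ref{th-Z} now shows that $y$ lifts to $X(K'^{\,1/q})$ for some $q$. By \L o\'s's theorem, $y_i$ lifts to $X_i(K_i'^{\,1/q})$ for some $i\ge q$ such that $q$ is a power of $p_i$. Then $q\le q_i$, contradicting (b).

It remains to prove the last assertion. Its ``if'' part follows from (1), since $q=1$ in the characteristics concerned. If the ``only if'' part failed for every $N$, we could choose counterexamples $f_i$ over fields of characteristic zero or greater than $i$. Construct $K_i$ and $K_i'$ as in the case where (2) fails. We then know (a) only for $q=1$. This suffices, because $k$ now has characteristic zero, and we reach the same contradiction. \qed
\end{sectionItem}

\begin{sectionItem}\textbf{Proof of Theorem \ref{th-perfect}.}
Let $\cU$ be a nonprincipal ultrafilter on the places of $k$. Let $F_\cU$ and $\Omega_\cU$ be the ultraproducts of the fields $\F_v$ and $k_v^\pf$. Let $K$ be any henselian discretely valued field with $k\subset\cO_K$ and $\kappa_K^\pf\equiv F_\cU$. We claim that
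\begin{equation}\label{eq}
S\in\cU\iff f\text{ is surjective on }K^\pf\text{-points}.
\end{equation}
The left side says that $f$ is surjective on $\Omega_\cU$-points. In characteristic zero the claim is therefore a case of Theorem \ref{th-Z}. In positive characteristic, $\Omega_\cU$ and $K^\pf$ are almost tame and rich of type $1$, by \ref{obs}(a), \ref{obs}(b) and Lemma \ref{lem-rich}. So the Transfer Theorem applies in both directions.

Suppose that $f$ is pseudo-split over $A^\pf$ for all divisorial $A$. Lemma \ref{lem-points} and (\ref{eq}), with $K=F_\cU((s))$, show that $S$ belongs to every $\cU$. So $S$ contains almost all places.

Suppose that $f$ is not pseudo-split over some $A^\pf$. Take $K$ from Lemma \ref{lem-test}, and choose $\cU$ with $F_\cU\equiv\kappa_K^\pf$ by \ref{known1}(b). Then $S\notin\cU$ by (\ref{eq}), so infinitely many places lie outside $S$.

Finally, suppose that no field $k'$ as in the theorem exists. Let $k_1\subset k_2\subset\cdots$ be finite Galois extensions that exhaust the separable closure of $k$. We can choose pairwise distinct places $v_i\in S$ and $v_i'\notin S$, unramified in $k_i$, with the same Frobenius class in $\Gal(k_i/k)$. A nonprincipal ultrafilter on the indices gives ultrafilters $\cU$ and $\cU'$ with $S\in\cU$ and $S\notin\cU'$. The relative algebraic closures of $k$ in $F_\cU$ and $F_{\cU'}$ are the fixed fields of conjugate automorphisms. So $F_\cU\equiv F_{\cU'}$ by \ref{known1}(b), which contradicts (\ref{eq}). \qed
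\end{sectionItem}

\begin{sectionItem}\textbf{Proof of Corollary \ref{cor-cycles}.}
Let $v$ lie outside the exceptional set of Theorem \ref{th-main}(1), and let $y\in Y(k_v)$. The fibre $X_y$ has a closed point whose degree is a power of $p$. A regular system of parameters at $y$ joins the generic point of $Y\otimes k_v$ to $y$ by a chain of discrete valuation rings. As $f$ is proper, zero-cycles specialize along this chain with their degree unchanged. So $X_y$ also has a zero-cycle of degree prime to $p$, and hence one of degree $1$.

The class of a torsor under an abelian variety is killed by the degree of any zero-cycle on it. Under the additional hypothesis, the image of $X(k_v)$ therefore contains the $k_v$-points of a dense open subset of $Y$. These are dense in $Y(k_v)$, and the image is closed by \ref{known1}(c). \qed
\end{sectionItem}

\begin{sectionItem}\textbf{An example.}\label{example}
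We show that the ``only if'' part of Theorem \ref{th-known} is false over every global field $k$ of characteristic $p>0$. Let $m=p^2$, let $Y$ be the projective space of forms of degree $p$ in $x_0,\dots,x_m$, and let $f:X\to Y$ be the universal hypersurface. The varieties $X$ and $Y$ are smooth, and the generic fibre is smooth and geometrically integral. Local fields of positive characteristic are $C_2$, by Lang's theorem \cite{Lang}. So $f$ is surjective on $L$-points for every finite extension $L$ of every $k_v$.

Let $Y'$ be the blowup of $Y$ along the linear subspace $Z$ of forms $\sum a_ix_i^p$, and let $A$ be the local ring of the exceptional divisor. With $a_0=1$, the residue field of $A$ is purely transcendental over $k(a_1,\dots,a_m)$. Suppose that a smooth $A$-scheme with nonempty special fibre maps to $X$ over $Y$. Then $\sum a_ix_i^p=0$ has a nonzero solution in a finite separable extension of this residue field. The derivations $\partial/\partial a_i$ extend to that field. Applying them gives $x_1=\dots=x_m=0$, and then $x_0=0$, a contradiction.

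So $f$ is not pseudo-split over $A$, and $q=1$ is impossible in Theorem \ref{th-main}(2). Note that $X\times_YY'$ is smooth, because for each point of $\PP^m$ the forms vanishing at it make up a hyperplane transversal to $Z$. Thus the failure already occurs on a modification of the kind considered in \cite{Denef,LSS}.
\end{sectionItem}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. 88 (1968), 239--271.

\bibitem{AK} J. Ax and S. Kochen, \emph{Diophantine problems over local fields I, II}, Amer. J. Math. 87 (1965), 605--648.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{Fibre sp\'eciale des hypersurfaces de petit degr\'e}, C. R. Math. Acad. Sci. Paris 346 (2008), 63--65.

\bibitem{Denef} J. Denef, \emph{Proof of a conjecture of Colliot-Th\'el\`ene}, arXiv:1108.6250.

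\bibitem{ELM} L. Ein, R. Lazarsfeld and M. Musta\c t\u a, \emph{Contact loci in arc spaces}, Compos. Math. 140 (2004), 1229--1244.

\bibitem{Ersov} Yu. L. Er\v sov, \emph{On the elementary theory of maximal normed fields}, Soviet Math. Dokl. 6 (1965), 1390--1393.

\bibitem{FJ} M. Fried and M. Jarden, \emph{Field Arithmetic}, third edition, Springer, 2008.

\bibitem{Gvirtz} D. Gvirtz-Chen, \emph{Arithmetic surjectivity for zero-cycles}, arXiv:1901.07117.

\bibitem{JK} F. Jahnke and K. Kartas, \emph{Beyond the Fontaine--Wintenberger theorem}, arXiv:2304.05881.

\bibitem{JaKi} M. Jarden and U. Kiehne, \emph{The elementary theory of algebraic fields of finite corank}, Invent. Math. 30 (1975), 275--294.

\bibitem{Kuhlmann} F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. reine angew. Math. 719 (2016), 1--43; arXiv:1304.0194.

\bibitem{Kuhlmann2} F.-V. Kuhlmann, \emph{Elimination of ramification II: henselian rationality}, arXiv:1701.05508.

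\bibitem{Lang} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. 55 (1952), 373--390.

\bibitem{LSS} D. Loughran, A. N. Skorobogatov and A. Smeets, \emph{Pseudo-split fibres and arithmetic surjectivity}, arXiv:1705.10740.

\bibitem{MB} L. Moret-Bailly, \emph{An extension of Greenberg's theorem to general valuation rings}, arXiv:1106.0984.

\bibitem{PopLarge} F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. 144 (1996), 1--34.

\bibitem{Pop} F. Pop, \emph{On a conjecture of Colliot-Th\'el\`ene}, arXiv:1910.01572.

\bibitem{Report} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem{Serre} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\end{thebibliography}

\end{document}
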